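\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\ol}{\overline}

\begin{document}
\title{Global Well-Posedness of the Three-Dimensional Primitive Equations with Temperature- and Salinity-Dependent Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\it We show that the three-dimensional primitive equations have a unique global strong solution for $H^2$ data of any size when the horizontal and the vertical viscosity are arbitrary smooth positive functions of temperature and salinity. The viscosities are not regularized and need not be close to constants. The equation of state may be nonlinear. The horizontal diffusivities are constant, and the vertical diffusivity of each tracer may depend on that tracer. If the horizontal viscosity is constant, all other coefficients may depend on both tracers. Korn and Titi analyzed a flow-dependent closure by filtering the state inside its coefficients. We use such a filter only in the proof, and remove it by means of a weighted energy estimate that requires no regularity of the viscosity.
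\end{abstract}

\section{Introduction}
The primitive equations describe a rotating, stratified fluid layer in hydrostatic balance. With constant viscosities they are globally well-posed in three dimensions. The viscosity of a real fluid, however, varies with its thermodynamic state. This paper asks whether global well-posedness survives this dependence.

We consider, in the layer $\Omega=\T^2\times(0,1)$ with $\T^2=\R^2/\mathbb{Z}^2$, the system
\begin{subequations}\label{PE}
\begin{align}
&\partial_tv+(v\cdot\nabla)v+w\partial_zv+\nabla P+fv^\perp
=\nabla\cdot\big(\nu_h(\theta,S)\nabla v\big)+\partial_z\big(\nu_v(\theta,S)\partial_zv\big),\label{PE1}\\
&\partial_zP+g\rho(\theta,S,z)=0,\label{PE2}\\
&\nabla\cdot v+\partial_zw=0,\label{PE3}\\
&\partial_tC+v\cdot\nabla C+w\partial_zC
=\nabla\cdot\big(\kappa_h^C\nabla C\big)+\partial_z\big(\kappa_v^C\partial_zC\big),\qquad C\in\{\theta,S\}.\label{PE4}
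\end{align}
\end{subequations}
The unknowns are the velocity $u=(v,w)$, the pressure $P$, the temperature $\theta$ and the salinity $S$. The Coriolis parameter $f$ and the gravity $g$ are constants, and $v^\perp=(-v_2,v_1)$. We write $\nabla$ and $\Delta$ for operators in the horizontal variable $x$, and $\nabla_3=(\nabla,\partial_z)$.

For constant coefficients, Lions--Temam--Wang \cite{LTW} constructed global weak solutions. Cao--Titi \cite{CT} proved global well-posedness of strong solutions; see also Kobelkov \cite{Kob}, Kukavica--Ziane \cite{KZ} and Hieber--Kashiwabara \cite{HK}. The theory now covers partial dissipation \cite{CLT}, nonlinear equations of state \cite{Korn} and diffusion adapted to topography \cite{WZi}. Agresti--Hieber--Hussein--Saal \cite{AHHS} admit variable viscosities that are prescribed in advance, in connection with a transport noise whose horizontal components do not depend on depth.

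Less is known when the coefficients depend on the solution. Korn--Titi \cite{KT} proved global well-posedness with the Gent--McWilliams--Redi closure. There the viscosities are constant and the tracer mixing tensor is computed from a mollified density. Jiu--Ma--Wang \cite{JMW} treated a density-dependent viscosity for the two-dimensional inhomogeneous primitive equations with small velocity. For the two-dimensional, non-hydrostatic Boussinesq system, the large data problem with temperature-dependent viscosity was solved by Wang--Zhang \cite{WZ}; see also \cite{Hu,HL}. To our knowledge the corresponding problem for the three-dimensional primitive equations has remained open, even for constant diffusivities and viscosities close to constants. We solve it in Theorem \ref{THM_GWP}.

We start from the central idea of \cite{KT}: a coefficient evaluated at a filtered state is smooth in space, and its variation in time is controlled by the evolution equation of the state, because derivatives can be moved onto the filter. In \cite{KT} the filter belongs to the model and has a fixed width. Here its width must tend to zero. This requires three results.
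\begin{enumerate}
\item The energy and the dissipation in a water column of radius $r$ decay like a positive power of $r$. The proof uses only upper and lower bounds for the viscosities (see \eqref{decay}).
\item In every column, the viscosity differs from its filtered version by a power of the filter width, in the vertical mean (see \eqref{Veta}). It can therefore be frozen to a smooth function of depth (see \eqref{freeze}).
\item The pressure of the frozen problem is represented by scalar heat equations (Lemma \ref{L_frozen}). This gives a bound for $\|v\|_{L^\infty}$ that is sublinear in $\|v\|_{L^\infty}$ (see \eqref{closing}).
\end{enumerate}
Once $v$ is bounded, De Giorgi--Nash theory gives H\"older continuity, and higher regularity follows. H\"older continuity of the temperature plays the same role in \cite{WZ}.

\medskip
\noindent{\bf Organization of the paper.} Section \ref{S_back} explains the obstacles created by a variable viscosity. Section \ref{S_thermo} lists the hypotheses on the coefficients. Section \ref{S_tools} develops the linear tools. The main results are stated in Section \ref{S_main} and proved in Sections \ref{S_proof1} and \ref{S_proof2}.

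\section{Physical and Analytical Background}\label{S_back}
The molecular viscosity of seawater changes by a factor of about two over the oceanic temperature range. The eddy viscosities that replace it at large scales also vary with the local state of the water. System \eqref{PE} is the simplest hydrostatic model with this feedback: the flow rearranges the tracers, and the tracers determine the friction.

\medskip
\noindent{\bf Obstacles to the classical argument.} The following discussion is only a motivation. The proof in \cite{CT} exploits that the unknown part of the pressure is independent of $z$. For constant $\nu_h$, friction does not contribute to this part, since the vertical mean $\ol v$ is divergence free. For variable $\nu_h$ the pressure contains the term
\[
\Delta^{-1}\partial_i\partial_j\int_0^1\nu_h(\theta,S)\,\partial_jv_i\,dz,
\]
which is as singular as $\nabla v$. The $L^q$ estimates for $v$ then no longer close.

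To improve on this one needs some continuity of the tracers. In the planar Boussinesq system the energy bound on the velocity provides it. In \eqref{PE} the energy bound gives only square integrability of $w$ in $(x,t)$, far less than De Giorgi--Nash theory requires. We therefore first prove a weaker kind of continuity, in which whole vertical profiles are compared in $L^2(0,1)$. This is enough because the pressure depends only on vertical means.

\section{Thermodynamics and Mixing Coefficients}\label{S_thermo}
Let $I_\theta$ and $I_S$ be compact intervals of admissible temperatures and salinities, and put $I=I_\theta\times I_S$. Their lengths are arbitrary.

\medskip
\noindent{\bf Hypothesis on the Coefficients:}
\begin{enumerate}
\item[(H1)] The functions $\nu_h,\nu_v,\kappa_h^C,\kappa_v^C$ of $(\theta,S)$ are smooth and positive on an open rectangle containing $I$. The function $\rho$ is smooth near $I\times[0,1]$.
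\item[(H2)] If $\nu_h$ depends on the tracer $C$, then $\kappa_h^C$ is constant and $\kappa_v^C$ is a function of $C$ alone.
\end{enumerate}
We compose each of the arguments $\theta,S$ with a smooth truncation that is the identity on the admissible interval. This preserves (H2). All coefficients are then defined on $\R^2$ and are bounded together with their derivatives. The viscosities and diffusivities take values in an interval $[\nu_*,\nu^*]\subset(0,\infty)$. By the next lemma the truncation does not affect solutions.

\begin{lemma}[Invariance of the Admissible Range]\label{L_max}
If a strong solution in the sense of Definition \ref{D_strong} has $(\theta,S)\in I$ at $t=0$, then $(\theta,S)\in I$ at all times.
\end{lemma}
\begin{proof}
Test \eqref{PE4} with $(C-\max I_C)_+$ and with $-(\min I_C-C)_+$. The transport terms vanish and the diffusion terms have a favourable sign.
\end{proof}

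\section{Filters, Weights and Linear Estimates}\label{S_tools}
Throughout, $0<T\le T_0$. Constants may depend on $T_0$ but not on $T$. A bar denotes the vertical mean $\ol\phi=\int_0^1\phi\,dz$, and never complex conjugation. Repeated indices are summed. For a matrix field $F$ on $\T^2$ we set
\[
\CZ F:=\Delta^{-1}\partial_i\partial_jF_{ij}.
\]

\subsection{Filtered Tracers and Local Norms}
When convenient we extend functions on $\Omega$ to be $2$-periodic in $z$. The extension is odd for $w$ and even for all other unknowns and coefficients.

\begin{definition}[Vertical Filter]
Fix an even $j\in C_c^\infty(-1,1)$ with $j\ge0$ and $\int j=1$. For $0<\eta\le1$ let $j_\eta(z)=\eta^{-1}j(z/\eta)$. The filtered tracer is $C_\eta:=j_\eta*C$, where the convolution acts in $z$ only.
\end{definition}

Functions on $\T^2\times(0,T)$ are extended periodically in $x$ and by zero in $t$. We put
\[
Q_r(x_0,t_0):=B_r(x_0)\times(t_0-r^2,t_0),\qquad
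[F]_r:=\sup_{x_0,t_0}\ r^{-1}\|F\|_{L^2(Q_r(x_0,t_0))}.
\]
The supremum may be restricted to $0<t_0\le T$. A covering argument gives
\begin{equation}\label{cover}
\int_{Q_{2r}}|F|\le cr^3[F]_r,\qquad \int_{Q_{2r}}|FG|\le cr^2[F]_r[G]_r .
\end{equation}
The parabolic distance between $(x,t)$ and $(x_0,t_0)$ is $d=|x-x_0|+|t-t_0|^{1/2}$.

For $r\le1/4$, a \emph{cut-off for} $Q_r(x_0,t_0)$ is a smooth function $\zeta:\T^2\times\R\to[0,1]$ that equals $1$ on this cylinder, is supported in $B_{2r}(x_0)\times(t_0-2r^2,t_0+r^2)$, and satisfies $|\nabla\zeta|^2+|\partial_t\zeta|\le cr^{-2}$.

\begin{lemma}[Singular Integrals and Heat Potentials]\label{L_pot}
$i)$ For $0<r\le1$ we have $[\CZ F]_r\le c\log(2/r)[F]_r$.

\noindent$ii)$ Let $0<\gamma<1$ and $\kappa>0$. Suppose $\int_{Q_r}|F|\le Kr^{2+\gamma}$ for all cylinders with $r\le1$. Then $\phi(t)=\int_{t_1}^te^{\kappa(t-s)\Delta}F(s)\,ds$ satisfies, on $\T^2\times[t_1,T]$,
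\[
|\phi(x,t)|\le cK(t-t_1)^{\gamma/2},\qquad|\phi(x,t)-\phi(x_0,t_0)|\le cKd^\gamma .
\]
\end{lemma}
\begin{proof}
$Ad\ i)$ The operator $\CZ$ is bounded on $L^2(\T^2)$. Off the diagonal, its kernel is bounded by $c$ times the inverse square of the distance. Cover $\T^2$ by discs of radius $r$ with bounded overlap. The discs near $B_r(x_0)$ contribute at most $c[F]_r$. For $2\le n\le c/r$ there are $O(n)$ discs at a distance between $nr$ and $(n+1)r$, and each contributes at most $cn^{-2}[F]_r$.

$Ad\ ii)$ By periodicity the hypothesis holds for all $r>0$, with $cK$ in place of $K$. At parabolic distance $s$ from its pole, the heat kernel is at most $cs^{-2}$. At times below $\ell^2$ it is also at most $c\ell^2s^{-4}$. Its increment over a distance $d\le s/2$ is at most $cds^{-3}$. Summing over dyadic $s$, with $\ell^2=t-t_1$, we bound the two quantities by
\[
cK\Big(\sum_{s\le\ell}s^\gamma+\sum_{s>\ell}\ell^2s^{\gamma-2}\Big)\quad\text{and}\quad
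cK\Big(\sum_{s\le4d}s^\gamma+\sum_{s>d}ds^{\gamma-1}\Big).\qedhere
\]
\end{proof}

\subsection{Weights Adapted to the Pressure}
We need weights that are supersolutions of the backward heat equation and, at each time, Muckenhoupt weights. They will be constructed above a given obstacle, whose size is measured along Brownian paths.

Let $(X_t)_{t\in\R}$ be the stationary Brownian motion on $\T^2$ with generator $\Delta$. Each $X_t$ is uniformly distributed, and the time-reversed process has the same law. For a lower semicontinuous $h:\T^2\times\R\to[0,\infty]$ define
\[
\|h\|_*:=\Big(\EE\sup_{t\in\R}h(X_t,t)^2\Big)^{1/2}.
\]
By lower semicontinuity the supremum may be taken over rational $t$. A continuous nonnegative function on $\T^2\times[0,T]$ is here set to zero for $t\notin(0,T)$.

The next lemma is a form of the Kipnis--Varadhan inequality \cite{KV}. Its proof is the forward--backward decomposition of Lyons--Zheng \cite{LZ}.

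\begin{lemma}[Maximal Inequality]\label{L_KV}
Let $n:\T^2\times[0,T]\to[0,1]$ be continuous, with $\partial_tn=\nabla\cdot F+G$. Then, with an absolute constant,
\[
\|n\|_*^2\le c\Big(\|n(0)\|_{L^2(\T^2)}^2+\int_0^T\!\!\int_{\T^2}\big(|\nabla n|^2+|F|^2+|G|\big)\Big).
\]
\end{lemma}
\begin{proof}
By mollification we may assume that $n,F,G$ are smooth. Let $\phi(t)$ have mean zero and solve $\Delta\phi=\Delta n+\nabla\cdot F$, so that $\|\nabla\phi\|_{L^2}\le\|\nabla n\|_{L^2}+\|F\|_{L^2}$. It\^o's formula gives
\[
n(X_t,t)=n(X_0,0)+M^n_t+\int_0^t\Delta\phi(X_s,s)\,ds+\int_0^tG(X_s,s)\,ds,
\]
with a martingale satisfying $\EE|M_T^n|^2=2\iint|\nabla n|^2$. Now apply It\^o's formula to $\phi(X_s,s)$ and to $\phi(X_{T-s},T-s)$, and add the results. The terms containing $\partial_t\phi$ cancel, and
\[
2\int_0^t\Delta\phi(X_s,s)\,ds=-M_t-\widehat M_T+\widehat M_{T-t}.
\]
Here $M$ and $\widehat M$ are martingales for the forward and the reversed process, with $\EE M_T^2=\EE\widehat M_T^2=2\iint|\nabla\phi|^2$. Doob's $L^2$ inequality controls all three martingales. Since $n\le1$, the last integral in the formula for $n$ may be replaced in the upper bound by $\min\{1,\int_0^T|G(X_s,s)|\,ds\}$. The second moment of this quantity is at most $\iint|G|$.
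\end{proof}

\begin{lemma}[Construction of Weights]\label{L_weight}
Let $h\ge1$ be continuous on $\T^2\times[0,T]$. There is a smooth $W\ge h$ on $\T^2\times[0,T]$ with $\partial_tW+\Delta W\le0$ and
\begin{align}
&\sup_t\|W(t)\|_{L^2(\T^2)}+\|\nabla W\|_{L^2(\T^2\times(0,T))}\le c\|h\|_*,\label{W1}\\
&\int_{\T^2}W(t)^\epsilon|\CZ F|^2\le c\int_{\T^2}W(t)^\epsilon|F|^2\qquad(0<\epsilon\le1,\ 0\le t\le T).\label{W2}
\end{align}
The constants are absolute.
\end{lemma}
\begin{proof}
We adapt the iteration of Rubio de Francia \cite{RdF}. Let $B_s$ be Brownian motion with generator $\Delta$ and $B_0=0$. For lower semicontinuous $\phi\ge0$ put
\[
\mathcal R_\pm\phi(x,t):=\EE\sup_{s\ge0}\phi(x+B_s,t\pm s).
\]
These operators are positively homogeneous and countably subadditive. They preserve lower semicontinuity by Fatou's lemma. By the Markov property,
\begin{equation}\label{Rpm}
\phi\le\mathcal R_\pm\phi,\qquad e^{s\Delta}(\mathcal R_\pm\phi)(t\pm s)\le(\mathcal R_\pm\phi)(t)\quad(s>0).
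\end{equation}
Moreover, $\mathcal R_+\phi(X_t,t)$ is bounded by the conditional expectation of $\sup_s\phi(X_s,s)$ given $(X_s)_{s\le t}$. The same holds for $\mathcal R_-$ with $(X_s)_{s\ge t}$. Doob's inequality yields $\|\mathcal R_\pm\phi\|_*\le2\|\phi\|_*$.

Let $\mathcal T=\mathcal R_+\mathcal R_-$ and $W_0=\sum_{n\ge1}8^{1-n}\mathcal T^nh$. Then
\[
W_0\ge h,\qquad\|W_0\|_*\le8\|h\|_*,\qquad\mathcal TW_0\le8W_0,\qquad e^{s\Delta}W_0(t+s)\le W_0(t).
\]
Repeated use of \eqref{Rpm} also gives
\[
e^{2s\Delta}W_0(t)\le e^{2s\Delta}(\mathcal R_-W_0)(t)\le e^{s\Delta}(\mathcal R_-W_0)(t+s)\le(\mathcal TW_0)(t)\le8W_0(t).
\]
Let $W$ be three times the convolution of $W_0$ with a nonnegative space-time mollifier that is even in $t$. As $h\ge1$ is uniformly continuous, $W\ge h$ on $\T^2\times[0,T]$ if the mollifier is narrow enough. By translation invariance,
\[
\|W\|_*\le24\|h\|_*,\qquad e^{s\Delta}W(t+s)\le W(t),\qquad e^{s\Delta}W(t)\le8W(t).
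\]
The second inequality gives $\partial_tW+\Delta W\le0$. The third says that $W(t)$ is an $A_1$ weight with an absolute constant. By Jensen's inequality so is $W(t)^\epsilon$. Calder\'on--Zygmund operators are bounded on $L^2$ with an $A_1$ weight, with a bound that depends only on the operator and the $A_1$ constant \cite{CF}. This proves \eqref{W2}.

It remains to bound $\nabla W$. Let $Z=\sup_tW(X_t,t)$. By It\^o's formula, $W(X_t,t)=W(X_0,0)+M_t-D_t$, where $D$ is nondecreasing, $D_0=0$ and $\EE M_T^2=2\iint|\nabla W|^2$. In particular $D_T\le Z+|M_T|$. It\^o's formula for $W^2$ gives
\[
\EE M_T^2\le\EE Z^2+2\EE(ZD_T)\le3\EE Z^2+2\EE(Z|M_T|).
\]
Hence $\EE M_T^2\le9\EE Z^2$. Since also $\|W(t)\|_{L^2}^2\le\EE Z^2$, we obtain \eqref{W1}.
\end{proof}

\subsection{The Hydrostatic Stokes Problem with Frozen Viscosity}
Let $\Lambda\subset\mathbb C$ be the positively oriented curve at distance $\nu_*/2$ from $[\nu_*,\nu^*]$. On $\Lambda$ we have $\operatorname{Re}\lambda\ge\nu_*/2$.

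\begin{lemma}[Reduction to Heat Equations]\label{L_frozen}
Let $a_0\in C^1([0,1])$ take values in $[\nu_*,\nu^*]$. There are functions $\phi_\lambda\in C^1([0,1];\mathbb C)$, $\lambda\in\Lambda$, with
\[
|\phi_\lambda|\le c,\qquad|\phi_\lambda'|\le c\|a_0'\|_{L^\infty},\qquad c=c(\nu_*,\nu^*),
\]
and with the following property. Suppose that on $\Omega\times(t_1,t_0)$
\[
\partial_tv-a_0(z)\Delta v+\nabla p=\mathcal F,\qquad\partial_zp=0,\qquad\nabla\cdot\ol v=0,
\]
where $v$ and all terms are square integrable. Then
\begin{equation}\label{repr}
\ol{a_0\nabla\cdot v}=\frac1{2\pi i}\oint_\Lambda\nabla\cdot y_\lambda\,d\lambda,
\end{equation}
where $\partial_ty_\lambda-\lambda\Delta y_\lambda=\ol{\phi_\lambda\mathcal F}$ and $y_\lambda(t_1)=\ol{\phi_\lambda v(t_1)}$.
\end{lemma}
\begin{proof}
On the mean-zero functions in $L^2(0,1)$ define $\mathcal B\phi=a_0\phi-\ol{a_0\phi}$. This operator is real and self-adjoint, with spectrum in $[\nu_*,\nu^*]$. Let $a_1=a_0-\ol{a_0}$ and $\phi_\lambda=(\lambda-\mathcal B)^{-1}a_1$. Then $\|\phi_\lambda\|_{L^2}\le c$, and the identity
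\[
\phi_\lambda=\frac{a_1-\ol{a_0\phi_\lambda}}{\lambda-a_0}
\]
gives the pointwise bounds.

Let $D(z,t)$ and $G(z,t)$ be the horizontal Fourier coefficients of $\nabla\cdot v$ and $\nabla\cdot\mathcal F$ at a frequency $k\in2\pi\mathbb Z^2$. Then $\ol D=0$. Take the divergence of the equation and subtract its vertical mean. The pressure disappears, and $\partial_tD+|k|^2\mathcal BD=G-\ol G$. With $\psi(s)=e^{-s|k|^2\mathcal B}a_1$, Duhamel's formula and the symmetry of $\mathcal B$ give
\[
\ol{a_0D(t)}=\ol{a_1D(t)}=\ol{\psi(t-t_1)D(t_1)}+\int_{t_1}^t\ol{\psi(t-s)G(s)}\,ds .
\]
Inserting $\psi(s)=\frac1{2\pi i}\oint_\Lambda e^{-s|k|^2\lambda}\phi_\lambda\,d\lambda$ yields \eqref{repr}.
\end{proof}

\subsection{Advection-Diffusion with Measurable Coefficients}
The pressure will enter the following lemma through $H$. What matters in part $i)$ is that the velocity bound appears only under a square root. The proof of that part uses the $L^2$ and entropy estimates of Nash \cite{Nash}.

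\begin{lemma}[Maximum and H\"older Estimates]\label{L_scalar}
Let $u=(v,w)\in L^2(0,T;L^\infty(\Omega))$ be divergence free, with $w=0$ on $\partial\Omega$ and $|v|\le A$. Let $a,b$ be measurable with values in $[\nu_*,\nu^*]$. Let $\phi\in C(\ol\Omega\times[0,T])\cap L^2(0,T;H^1)$ be a weak solution, with no flux through $\partial\Omega$, of
\begin{equation}\label{scalar}
\partial_t\phi+u\cdot\nabla_3\phi-\nabla\cdot(a\nabla\phi)-\partial_z(b\partial_z\phi)=\nabla\cdot H .
\end{equation}
Assume $|H(x,z,t)|\le\Pi(x,t)$, where $\|\Pi\|_{L^2(\T^2\times(0,T))}\le K_0$ and $[\Pi]_r\le Kr^\gamma$ for all $r\le1$ and some $\gamma\in(0,1/2)$.

\noindent$i)$ With $c=c(\nu_*,\nu^*,\gamma,T_0)$,
\[
\|\phi\|_{L^\infty}\le\|\phi(0)\|_{L^\infty}+c\big(K+\sqrt{AKK_0}\big).
\]
$ii)$ For $t_*>0$ we have $\sup_{t_*\le t\le T}\|\phi(t)\|_{C^\mu}\le c$, where $\mu>0$ and $c$ depend only on $\nu_*,\nu^*,\gamma,t_*$ and on upper bounds for $A$, $K$, $\|\phi\|_{L^\infty}$.
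\end{lemma}
\begin{proof}
$Ad\ i)$ Fix $t_0\le T$. Let $\Gamma$ solve the adjoint problem
\[
\partial_t\Gamma+\nabla_3\cdot(u\Gamma)+\nabla\cdot(a\nabla\Gamma)+\partial_z(b\partial_z\Gamma)=0\qquad(t<t_0),
\]
with no flux through $\partial\Omega$, where $\Gamma(t_0)$ is an arbitrary smooth positive probability density. Then $\Gamma(t)$ is a probability density, bounded above and away from zero, and
\begin{equation}\label{dual}
\int_\Omega\phi(t_0)\Gamma(t_0)=\int_\Omega\phi(0)\Gamma(0)-\int_0^{t_0}\!\!\int_\Omega H\cdot\nabla\Gamma .
\end{equation}
The energy identity and Nash's inequality $\|\Gamma-1\|_{L^2}^{10/3}\le c\|\nabla_3\Gamma\|_{L^2}^2\|\Gamma-1\|_{L^1}^{4/3}$ give
\[
\|\Gamma(t)\|_{L^2}^2\le1+c(t_0-t)^{-3/2}.
\]
By Jensen's inequality, $0\le\int\Gamma\log\Gamma\le\log\|\Gamma\|_{L^2}^2$. Also $\frac d{dt}\int\Gamma\log\Gamma\ge\nu_*\int|\nabla_3\Gamma|^2/\Gamma$.

Let $J_0=(0,t_0-\frac14)$ and $J_k=(t_0-4^{-k},t_0-4^{-k-1})\cap(0,t_0)$ for $k\ge1$, omitting empty intervals. The preceding facts and the planar Sobolev inequality $\|\ol\Gamma\|_{L^2}\le c(1+\|\nabla\ol\Gamma\|_{L^1})$ imply
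\begin{equation}\label{fisher}
\int_{J_k}\!\int_\Omega\frac{|\nabla\Gamma|^2}\Gamma+\int_{J_k}\!\int_{\T^2}\ol\Gamma^{\,2}\le c(k+1).
\end{equation}

We next estimate $\int_{J_k}\int_\Omega\Pi^2\Gamma$. By monotone convergence we may assume for this purpose that $\Pi$ is bounded. Let $\varphi$ solve $\partial_t\varphi-\Delta\varphi=\Pi^2$ on $\T^2\times J_k$ with zero initial value. Lemma \ref{L_pot} $ii)$ and the energy identity give
\[
0\le\varphi\le m^2,\qquad\|\nabla\varphi\|_{L^2(\T^2\times J_k)}\le mK_0,\qquad m:=cK2^{-k\gamma}.
\]
The function $\psi=\varphi-\varphi^2/(4m^2)$ satisfies $0\le\psi\le m^2$, $|\nabla\psi|\le|\nabla\varphi|$ and
\[
\partial_t\psi-\Delta\psi\ge\frac12\Pi^2+\frac{|\nabla\varphi|^2}{2m^2}.
\]
Multiply by $\Gamma$, integrate over $\Omega\times J_k$ and use the equation for $\Gamma$. As $\psi$ is independent of $z$, the vertical velocity does not appear:
\[
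\frac12\iint\Pi^2\Gamma+\frac1{2m^2}\iint|\nabla\varphi|^2\Gamma
\le m^2+(1+\nu^*)\iint|\nabla\varphi||\nabla\Gamma|+A\iint|\nabla\varphi|\,\ol\Gamma .
\]
Young's inequality and \eqref{fisher} yield $\iint\Pi^2\Gamma\le c(k+1)(m^2+AK_0m)$. By the Cauchy--Schwarz inequality and \eqref{fisher}, the last term in \eqref{dual} is therefore at most
\[
c\sum_{k\ge0}(k+1)\Big(K2^{-k\gamma}+\sqrt{AKK_0}\,2^{-k\gamma/2}\Big)
\]
in absolute value. Since $\Gamma(t_0)$ was arbitrary, $i)$ follows.

$Ad\ ii)$ Let $\Psi=\int_0^z(v-\ol v)\,dz'$. Since $\nabla\cdot\ol v=0$, we have $w=-\nabla\cdot\Psi$ and
\[
u\cdot\nabla_3\phi=\partial_z(\Psi\cdot\nabla\phi)-\nabla\cdot(\Psi\partial_z\phi)+\nabla\cdot(\ol v\phi).
\]
This is the skew-flux form used for the Gent--McWilliams transport in \cite{Gri,KT}; for its role in regularity theory see \cite{SSSZ}. After reflection in $z$, equation \eqref{scalar} becomes
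\[
\partial_t\phi-\nabla_3\cdot(\mathbb K\nabla_3\phi)=\nabla\cdot H',\qquad H'=H-\ol v\phi .
\]
Here $|\mathbb K|\le c(\nu^*+A)$, and the symmetric part of $\mathbb K$ is at least $\nu_*$.

Consider a backward parabolic cylinder in three space dimensions, of small radius $R$. The mean of $|H'|^2$ over it is at most $cR^{2\gamma-2}$. Write $\phi=\phi^0+\phi^1$, where $\phi^1$ solves the same equation and vanishes on the parabolic boundary. By the energy and Poincar\'e inequalities, the mean of $|\phi^1|^2$ is at most $cR^{2\gamma}$.

The function $\phi^0$ solves the homogeneous equation. By the De Giorgi--Nash theorem \cite[Ch.~III]{LSU}, its oscillation on the cylinder of radius $r\le R/2$ with the same top centre is at most $c(r/R)^{\mu_0}$ times its root mean square on the large cylinder. The constants $c$ and $\mu_0>0$ depend only on the two bounds for $\mathbb K$. The mean square oscillation of $\phi$ on the small cylinder is thus at most
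\[
c(r/R)^{2\mu_0}+c(R/r)^5R^{2\gamma}.
\]
For $r=R^{1+\gamma/5}$ this is bounded by a positive power of $r$. Campanato's characterization of H\"older spaces gives $ii)$.
\end{proof}

\section{Regularity Results for the Primitive Equations with State-Dependent Viscosity}\label{S_results}
\paragraph*{Boundary Conditions.} All fields are periodic in $x$. The top and the bottom are rigid, stress-free and insulating:
\begin{equation}\label{BC}
w=0,\qquad\partial_zv=0,\qquad\partial_z\theta=\partial_zS=0\qquad\text{at }z=0,1.
\end{equation}
Consequently
\[
w=-\int_0^z\nabla\cdot v\,dz',\qquad\nabla\cdot\ol v=0,\qquad P=p_s(x,t)+g\int_z^1\rho\,dz',
\]
where $p_s$ is the surface pressure.

\paragraph*{Function Spaces.} We write $U=(v,\theta,S)$ and set
\[
\mathcal V:=\{U\in H^2(\Omega)^4:\ \partial_zU=0\text{ on }\partial\Omega,\ \nabla\cdot\ol v=0\}.
\]
We call $U_0\in\mathcal V$ \emph{admissible} if $(\theta_0,S_0)$ takes values in $I$.

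\begin{definition}[Strong Solutions]\label{D_strong}
A strong solution on $[0,T]$ is a function
\[
U\in C([0,T];\mathcal V)\cap L^2(0,T;H^3(\Omega))\cap H^1(0,T;H^1(\Omega))
\]
that satisfies \eqref{PE} almost everywhere, with $w$ and $P$ as above and $p_s\in L^2(0,T;H^1(\T^2))$.
\end{definition}

\subsection{Statement of Main Results}\label{S_main}
\begin{theorem}[A Priori H\"older Estimate]\label{THM_Holder}
Assume (H1) and (H2). Let $0<t_*\le T\le T_0$, and let $U$ be a strong solution on $[0,T]$ with admissible initial value $U_0$. Then
\[
\sup_{0\le t\le T}\|U(t)\|_{L^\infty}+\sup_{t_*\le t\le T}\|U(t)\|_{C^\mu}\le c.
\]
The numbers $\mu>0$ and $c$ depend only on $t_*$, $T_0$, the coefficients and an upper bound for $\|U_0\|_{H^2}$.
\end{theorem}

\begin{theorem}[Global Well-Posedness]\label{THM_GWP}
Assume (H1) and (H2). For every admissible $U_0$ and every $T>0$, problem \eqref{PE}, \eqref{BC} has a unique strong solution on $[0,T]$ with $U(0)=U_0$. On $H^2$-bounded sets of admissible data, the solution map is Lipschitz continuous from $L^2$ to $C([0,T];L^2)$, and H\"older continuous from $L^2$ to $C([0,T];H^s)$ for every $s<2$.
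\end{theorem}

Hypothesis (H2) holds in particular in the following two cases.

\begin{corollary}[Two Classes of Coefficients]
Under (H1), problem \eqref{PE}, \eqref{BC} is globally well-posed for admissible data of any size if

\noindent$i)$ the diffusivities are constant, and $\nu_h(\theta,S)$, $\nu_v(\theta,S)$ are arbitrary; or

\noindent$ii)$ $\nu_h$ is constant, and $\nu_v$ and all diffusivities are arbitrary functions of $(\theta,S)$.
\end{corollary}

\subsection{Proof of Theorem \ref{THM_Holder}}\label{S_proof1}
In Steps 1--6, $c$ depends only on $T_0$, the coefficients and the bound for $\|U_0\|_{H^2}$, while $c_0$ depends only on $\nu_*$ and $\nu^*$. The tracers are bounded by Lemma \ref{L_max}. We abbreviate
\[
a=\nu_h(\theta,S),\qquad b=\nu_v(\theta,S),\qquad N=\big(\ol{|v|^2}\big)^{1/2},\qquad\tau=\big(\ol{|\nabla_3v|^2}\big)^{1/2}.
\]
Note that $|\nabla N|\le\tau$ and $|w|\le\sqrt2\,\tau$.

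\subsubsection*{Step 1: \it Energy and Pressure}
Testing \eqref{PE1} with $v$ bounds $N$ in $L^\infty_tL^2_x$ and $\tau$ in $L^2_tL^2_x$. Ladyzhenskaya's inequality on $\T^2$ then bounds $N$ in $L^4_tL^4_x$. Take the divergence of the vertical mean of \eqref{PE1}. Up to a function of time, which we set to zero, we find $P=p+q$ with
\[
p=\CZ\big(\ol{a\nabla v}-\ol{v\otimes v}\big),\qquad
q=g\int_z^1\rho\,dz'-g\,\ol{\int_z^1\rho\,dz'}-f\Delta^{-1}\nabla\cdot\ol v^\perp .
\]
The function $q^*=\sup_z|q|$ is bounded in $L^\infty_tL^4_x$. Hence
\begin{equation}\label{energy}
\sup_t\int_{\T^2}N^2+\int_0^T\!\!\int_{\T^2}\big(\tau^2+N^4+p^2+(q^*)^2\big)\le c,\qquad[q^*]_r\le cr^{1/2}\quad(r\le1).
\end{equation}

\subsubsection*{Step 2: \it Decay of the Energy in Thin Columns}
We show that there is $\delta=\delta(\nu_*,\nu^*)\in(0,1/8]$ with
\begin{equation}\label{decay}
[N]_r\le cr^\delta,\qquad[\tau]_r\le cr^{\delta-1}\qquad(0<r\le1).
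\end{equation}
By \eqref{energy} we may assume $r\le1/4$. Fix a cylinder $Q_r$ and a cut-off $\zeta$ for it.

\subsubsection*{Step 2a: \it Choice of the Weight}
Let $\chi:\R^2\to[0,1]$ be smooth and radial, with $\chi(y)=0$ for $|y|\le1$ and $\chi(y)=1$ for $|y|\ge2$. For $k\ge0$ put $\chi_k(y)=\chi(2^{-k}y)$ and $n_k=\ol{\chi_k(v)}$. Multiply \eqref{PE1} by the gradient $\chi_k'(v)$ and take the vertical mean. The Coriolis term vanishes because $\chi$ is radial. We obtain $\partial_tn_k=\nabla\cdot F_k+G_k$, where
\begin{align*}
F_k&=\ol{a\nabla(\chi_k(v))-P\chi_k'(v)-v\chi_k(v)},\\
G_k&=\ol{P\,\nabla\cdot(\chi_k'(v))-a\nabla v:\nabla(\chi_k'(v))-b\,\partial_zv\cdot\partial_z(\chi_k'(v))}.
\end{align*}
It follows that
\[
4^k\big(|\nabla n_k|^2+|F_k|^2+|G_k|\big)\le c\,\ol{(|\nabla_3v|^2+P^2)\mathbf 1_{\{2^k<|v|<2^{k+1}\}}}+c\Big(\ol{2^k|v|\mathbf 1_{\{|v|>2^k\}}}\Big)^2 .
\]
Since $\sum_k2^k\mathbf 1_{\{|v|>2^k\}}\le2|v|$, the sum of the right-hand sides over $k$ is at most $c(\tau^2+\ol{P^2}+N^4)$. Likewise $\sum_k4^kn_k(0)^2\le cN(0)^2$. Lemma \ref{L_KV} and \eqref{energy} give $\sum_k4^k\|n_k\|_*^2\le c$. The same lemma, with $F=0$, gives $\|\zeta\|_*\le cr$ for the restriction of $\zeta$ to $[0,T]$. Therefore
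\[
h:=1+\sup_k2^kn_k+r^{-1}\zeta\qquad\text{satisfies}\qquad\|h\|_*\le c .
\]
The function $h$ is continuous, since $v$ is continuous and only finitely many $n_k$ are nonzero.

Let $W\ge h$ be the weight from Lemma \ref{L_weight}. Then $W\ge1/r$ on $Q_r\cap\{0<t<T\}$. In each column we have $|\{z:|v|\ge2^{k+1}\}|\le n_k\le2^{-k}W$. As $W\ge1$, this implies $|\{z:|v|>s\}|\le4W/s$ for all $s>0$. Integrating the distribution function gives
\begin{equation}\label{dominate}
\ol{|v|^{1/2}}\le4W^{1/2}.
\end{equation}

\subsubsection*{Step 2b: \it Weighted Energy Estimate}
As in the estimates of Meyers \cite{Mey}, the gain comes from a small perturbation of the energy exponent. Let $0<\epsilon\le1/4$ and
\[
Y=W+|v|,\qquad\Phi(v,W)=\int_0^{|v|}s(W+s)^\epsilon\,ds .
\]
Then $\Phi_v=Y^\epsilon v$, $\Phi_{vW}=\epsilon Y^{\epsilon-1}v$, and
\[
\tfrac13|v|^2Y^\epsilon\le\Phi\le\tfrac12|v|^2Y^\epsilon,\qquad
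0\le\Phi_W\le\epsilon|v|^2Y^{\epsilon-1},\qquad
-\Phi_{WW}\ge\tfrac{3\epsilon}8|v|^2Y^{\epsilon-2}.
\]
Define
\[
N_\epsilon=\big(\ol{|v|^2Y^\epsilon}\big)^{1/2},\qquad
\mathcal D=\int_\Omega Y^\epsilon|\nabla_3v|^2,\qquad
\mathcal H=\int_\Omega|v|^2Y^{\epsilon-2}|\nabla W|^2 .
\]
We compute $\frac d{dt}\int_\Omega\Phi$ by testing \eqref{PE1} with $Y^\epsilon v$. The Coriolis term vanishes. The viscous terms contribute at most $-\nu_*\mathcal D+\nu^*\epsilon\sqrt{\mathcal D\mathcal H}$. Since $W$ is independent of $z$, the transport terms contribute
\[
\int_\Omega\Phi_W\,v\cdot\nabla W\le\epsilon\int_{\T^2}N_\epsilon^2|\nabla W|.
\]
The time derivative of the weight contributes
\[
\int_\Omega\Phi_W\partial_tW\le-\int_\Omega\Phi_W\Delta W\le-\frac{3\epsilon}8\mathcal H+\epsilon\sqrt{\mathcal D\mathcal H}.
\]
Altogether,
\begin{equation}\label{wenergy}
\frac d{dt}\int_\Omega\Phi+\nu_*\mathcal D+\frac{3\epsilon}8\mathcal H
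\le c_0\epsilon\sqrt{\mathcal D\mathcal H}+\int_{\T^2}N_\epsilon^2|\nabla W|+\int_\Omega(p+q)\,\nabla\cdot(Y^\epsilon v).
\end{equation}

Because $p$ and $W$ are independent of $z$ and $\nabla\cdot\ol v=0$, we have $\int_\Omega pW^\epsilon\nabla\cdot v=0$. This cancellation gains a factor $\epsilon$. Indeed, with $L=1+\log(Y/W)$,
\[
|\nabla\cdot(Y^\epsilon v)-W^\epsilon\nabla\cdot v|\le c_0\,\epsilon\,Y^\epsilon L\Big(|\nabla v|+\frac{|v||\nabla W|}Y\Big),
\]
and \eqref{dominate} gives $\ol{Y^\epsilon L^2}\le c_0W^\epsilon\,\ol{(Y/W)^{1/2}}\le c_0W^\epsilon$. Hence
\begin{align*}
\Big|\int_\Omega p\,\nabla\cdot(Y^\epsilon v)\Big|&\le c_0\,\epsilon\Big(\int_{\T^2}W^\epsilon p^2\Big)^{1/2}(\mathcal D+\mathcal H)^{1/2},\\
\Big|\int_\Omega q\,\nabla\cdot(Y^\epsilon v)\Big|&\le c\Big(\int_{\T^2}W^\epsilon(q^*)^2\Big)^{1/2}(\mathcal D+\mathcal H)^{1/2}\le c(\mathcal D+\mathcal H)^{1/2}.
\end{align*}
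The last inequality uses \eqref{W1} and the $L^\infty_tL^4_x$ bound for $q^*$. By \eqref{W2},
\[
\int_{\T^2}W^\epsilon p^2\le c_0\int_{\T^2}W^\epsilon(\tau^2+N^4)\le c_0\mathcal D+c_0\int_{\T^2}N^2N_\epsilon^2 .
\]
By Young's inequality, the right-hand side of \eqref{wenergy} is thus at most
\[
\frac\epsilon8\mathcal H+c_0\epsilon\mathcal D+\frac c\epsilon+c\int_{\T^2}N_\epsilon^2\big(N^2+|\nabla W|\big).
\]
Fix $\epsilon=\epsilon(\nu_*,\nu^*)$ so that $c_0\epsilon\le\nu_*/2$ here. We have $\|\nabla N_\epsilon\|_{L^2}^2\le c(\mathcal D+\mathcal H)$. By Ladyzhenskaya's inequality, the last integral is at most
\[
c\big(\|N\|_{L^4}^2+\|\nabla W\|_{L^2}\big)\|N_\epsilon\|_{L^2}\|N_\epsilon\|_{H^1}.
\]
Another application of Young's inequality gives
\[
\frac d{dt}\int_\Omega\Phi+\frac{\nu_*}4\mathcal D\le c+c\big(1+\|N\|_{L^4}^4+\|\nabla W\|_{L^2}^2\big)\int_\Omega\Phi .
\]
By \eqref{energy} and \eqref{W1}, both the time integral of the bracket and the initial value of $\int_\Omega\Phi$ are at most $c$. Gronwall's inequality yields
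\[
\sup_t\int_{\T^2}W^\epsilon N^2+\int_0^T\!\!\int_{\T^2}W^\epsilon\tau^2\le c .
\]
Since $W\ge1/r$ on $Q_r\cap\{0<t<T\}$, this proves \eqref{decay} with $\delta=\epsilon/2$.

\subsubsection*{Step 3: \it The Filtering Error}
Let $C$ be a tracer on which $\nu_h$ depends. By (H2), its reflection in $z$ satisfies
\begin{equation}\label{tracer}
\partial_tC+u\cdot\nabla_3C=\kappa\Delta C+\partial_z^2\beta(C),
\end{equation}
where $\kappa>0$ is constant and $\beta'=\kappa_v^C>0$. Let $\sigma=(\ol{|\nabla_3C|^2})^{1/2}$. Test \eqref{tracer} with $\zeta C$, where $\zeta$ is a cut-off for $Q_r(x_0,t_0)$, and integrate up to time $t_0$. With \eqref{cover} we get $[\sigma]_r^2\le c(1+[\sigma]_r+[N]_r)$. Hence $[\sigma]_r\le c$ for $r\le1/4$, and by covering for $r\le1$. Together with \eqref{decay} this shows that
\begin{equation}\label{Emorrey}
\mathcal E:=1+\tau+N\sigma\qquad\text{satisfies}\qquad\int_{Q_r}\mathcal E\le cr^{2+\delta}\quad(r\le1).
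\end{equation}

We now estimate averaged vertical translates in $L^1$, in the spirit of Kru\v zkov \cite{Kru} and DiPerna--Lions \cite{DL}. A superscript $\xi$ denotes evaluation at height $z+\xi$. Put $D=C^\xi-C$ and
\[
V_\eta(x,t)=\int_\R\int_{-1}^1j_\eta(\xi)|D|\,dz\,d\xi .
\]
Since $\partial_zC^\xi=\partial_\xi D$,
\[
\partial_tD+u\cdot\nabla_3D+(v^\xi-v)\cdot\nabla C^\xi+(w^\xi-w)\partial_\xi D=\kappa\Delta D+\partial_z^2\big(\beta(C^\xi)-\beta(C)\big).
\]
Multiply by $\operatorname{sgn}D=\operatorname{sgn}(\beta(C^\xi)-\beta(C))$. Kato's inequality $\operatorname{sgn}(\phi)\Delta\phi\le\Delta|\phi|$, applied separately in $x$ and in $z$, gives in the sense of distributions
\begin{align*}
\partial_t|D|-\kappa\Delta|D|\le{}&\partial_z^2|\beta(C^\xi)-\beta(C)|-u\cdot\nabla_3|D|\\
&+|v^\xi-v||\nabla C^\xi|-(w^\xi-w)\partial_\xi|D|.
\end{align*}
Integrate against $j_\eta(\xi)\,dz\,d\xi$. The first term on the right vanishes. In the second we use $\int w\,\partial_z|D|\,dz=\int(\nabla\cdot v)|D|\,dz$. The second and third terms are then at most $c(\tau+N\sigma)$. The fourth term equals
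\[
\iint\Big(j_\eta'(\xi)(w^\xi-w)-j_\eta(\xi)\nabla\cdot v^\xi\Big)|D|\,dz\,d\xi .
\]
This is at most $c\tau$, because $\int|w^\xi-w|\,dz\le c|\xi|\tau$ and $\int|\xi j_\eta'(\xi)|\,d\xi\le c$. Thus, uniformly in $\eta$,
\[
\partial_tV_\eta-\kappa\Delta V_\eta\le c\,\mathcal E .
\]
By \eqref{Emorrey} and Lemma \ref{L_pot} $ii)$, for $0\le s<t\le T$,
\[
V_\eta(t)\le e^{\kappa(t-s)\Delta}V_\eta(s)+c(t-s)^{\delta/2}.
\]
If $t\le\eta$, take $s=0$. Then $V_\eta(0)\le c\eta^{1/2}$, since $H^2\subset C^{1/2}$. If $t>\eta$, use $V_\eta\le c\eta\sigma$ and average over $s\in(t-\eta,t-\eta/2)$. By \eqref{cover} and the decay of the heat kernel, the average of $e^{\kappa(t-s)\Delta}\sigma(s)$ is at most $c\eta^{-1/2}[\sigma]_{\sqrt\eta}$. In both cases
\begin{equation}\label{Veta}
\ol{|C-C_\eta|}\le V_\eta\le c\eta^{\delta/2}\qquad\text{on }\T^2\times[0,T].
\end{equation}

\subsubsection*{Step 4: \it Freezing the Viscosity at the Filtered State}
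Following the idea of \cite{KT}, we control the filtered field through its evolution equation. From \eqref{tracer},
\[
\partial_tC_\eta-\kappa\Delta C_\eta=-j_\eta*\nabla\cdot(vC)-j_\eta'*(wC)+j_\eta''*\beta(C).
\]
At every height, the right-hand side is bounded in absolute value by $c\eta^{-2}\mathcal E$. Lemma \ref{L_pot} $ii)$ and the H\"older continuity of the initial value give
\[
|C_\eta(x,z,t)-C_\eta(x_0,z,t_0)|\le c\eta^{-2}d^\delta .
\]
Given $(x_0,t_0)$ and $0<R\le1$, choose $\eta=R^{\delta/3}$ and set
\[
a_0(z):=\nu_h\big(\theta_\eta(x_0,z,t_0),S_\eta(x_0,z,t_0)\big),\qquad\alpha:=\delta^2/36 .
\]
Then $\eta^{\delta/2}=R^{6\alpha}$ and $\eta^{-2}d^\delta=\eta(d/R)^\delta$. As $\nu_h$ is bounded and Lipschitz, \eqref{Veta} yields, for all $x$ and all $t\in[0,T]$,
\begin{equation}\label{freeze}
\ol{|a(x,\cdot,t)-a_0|^2}\le cR^{6\alpha}\Big(1+\frac dR\Big),\qquad|a_0'|\le cR^{-\delta/3},\qquad\nu_*\le a_0\le\nu^* .
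\end{equation}
If $\nu_h$ is constant, \eqref{freeze} holds trivially.

\subsubsection*{Step 5: \it Local Bounds on the Pressure}
Let $A:=1+\|v\|_{L^\infty(\Omega\times(0,T))}$. This number is finite but not yet controlled, and no constant below depends on it. We claim that
\begin{equation}\label{pgain}
[p]_r\le cAr^{\alpha/2}\qquad(0<r\le1).
\end{equation}

\subsubsection*{Step 5a: \it Local Energy Estimate}
By \eqref{decay}, $[N^2]_r\le cAr^\delta$. Test \eqref{PE1} with $\zeta v$, where $\zeta$ is a cut-off for $Q_r(x_0,t_0)$, and integrate up to time $t_0$. With \eqref{cover},
\[
[\tau]_r^2\le cA^2+cA\big([\tau]_r+[N^2]_r+[p]_r+[q^*]_r\big)+c[q^*]_r[\tau]_r .
\]
Here we used $\int_\Omega p\,\zeta\,\nabla\cdot v=0$. Lemma \ref{L_pot} $i)$ gives $[p]_r\le c\log(2/r)([\tau]_r+[N^2]_r)$. Therefore
\begin{equation}\label{taulog}
[\tau]_r\le cA\log(2/r)\qquad(0<r\le1),
\end{equation}
where the range $r\ge1/4$ is covered by \eqref{energy}.

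\subsubsection*{Step 5b: \it The Local Part of the Pressure}
Define $R$ by $r=R^{1+\alpha}$. By \eqref{energy}, it suffices to prove \eqref{pgain} when $r/R=R^\alpha\le1/2$. Fix $(x_0,t_0)$ with $0<t_0\le T$, take $a_0$ from \eqref{freeze}, and let $t_1=\max\{0,t_0-R^2\}$. We apply Lemma \ref{L_frozen} with
\[
\mathcal F=\nabla\cdot\big((a-a_0)\nabla v-v\otimes v-q\,\mathrm{Id}\big)+\partial_z(b\partial_zv-wv)-fv^\perp .
\]
Integrate by parts in $z$ and use \eqref{BC}. This gives $\ol{\phi_\lambda\mathcal F}=\nabla\cdot F_\lambda+G_\lambda$, where by \eqref{freeze}
\[
|F_\lambda|\le c\Big(R^{3\alpha}\big(1+\tfrac dR\big)^{1/2}\tau+N^2+q^*\Big),\qquad
|G_\lambda|\le c\big(R^{-\delta/3}A\tau+N\big).
\]
Split $y_\lambda=y^0+y^1$, where $y^0(t)=e^{\lambda(t-t_1)\Delta}\,\ol{\phi_\lambda v(t_1)}$. All norms over $Q_r=Q_r(x_0,t_0)$ refer to positive times.

If $t_1>0$, then $t-t_1\ge3R^2/4$ on $Q_r$, and so $|\nabla y^0|\le cA/R$ there. If $t_1=0$, then $\|\nabla y^0(t)\|_{L^6}\le c\|v_0\|_{W^{1,6}}\le c$. In either case
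\[
r^{-1}\|\nabla y^0\|_{L^2(Q_r)}\le c\big(Ar/R+r^{2/3}\big)\le cAR^\alpha .
\]

For $y^1$ we use the energy estimate on $\R^2$ with the weight $\omega=e^{-|x-x_0|/R}$. We have $y^1(t_1)=0$, $\operatorname{Re}\lambda\ge\nu_*/2$, $|\nabla\omega|\le\omega/R$ and $t_0-t_1\le R^2$. Hence Young's and Gronwall's inequalities give
\[
\int_{t_1}^{t_0}\!\!\int_{\R^2}\omega|\nabla y^1|^2\le c\int_{t_1}^{t_0}\!\!\int_{\R^2}\omega\big(|F_\lambda|^2+R^2|G_\lambda|^2\big).
\]
Covering $\R^2$ by discs of radius $R$, we obtain
\begin{align*}
R^{-1}\|\nabla y^1\|_{L^2(Q_r)}&\le c\Big(R^{3\alpha}[\tau]_R+[N^2]_R+[q^*]_R+AR^{1-\delta/3}[\tau]_R+R[N]_R\Big)\\
&\le cAR^{2\alpha}.
\end{align*}
We used \eqref{taulog} for the first occurrence of $[\tau]_R$ and \eqref{decay} for the second, so that the bound is linear in $A$. Multiplying by $R/r$ gives $r^{-1}\|\nabla y^1\|_{L^2(Q_r)}\le cAR^\alpha$.

These estimates are uniform in $\lambda\in\Lambda$. On $Q_r$ we also have $|\ol{(a-a_0)\nabla\cdot v}|\le cR^{3\alpha}\tau$. From \eqref{repr} and \eqref{taulog} we conclude that
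\begin{equation}\label{localpart}
\big[\,\ol{a\nabla\cdot v}\,\big]_r\le cAR^\alpha .
\end{equation}

\subsubsection*{Step 5c: \it The Nonlocal Part of the Pressure}
Let $\tilde a$ be the mollification of $a$ in $x$ at scale $R$. Then $|\nabla\tilde a|\le c/R$. Since the centre in \eqref{freeze} is arbitrary, $\ol{|a-\tilde a|^2}\le cR^{6\alpha}$ everywhere. Write
\[
\ol{a\partial_jv_i}=\partial_j\ol{\tilde av_i}+E_{ij},\qquad E_{ij}:=\ol{(a-\tilde a)\partial_jv_i}-\ol{v_i\partial_j\tilde a}.
\]
By \eqref{taulog}, $[E]_r\le c(R^{3\alpha}[\tau]_r+Ar/R)\le cAR^\alpha$. The operator $\CZ$ maps the gradient of a vector field to its divergence. Hence
\[
p=\ol{a\nabla\cdot v}-\operatorname{tr}E+\CZ\big(E-\ol{v\otimes v}\big).
\]
Lemma \ref{L_pot} $i)$ and \eqref{localpart} give $[p]_r\le cAR^\alpha\log(2/r)$. As $R^\alpha=r^{\alpha/(1+\alpha)}$, this proves \eqref{pgain}.

\subsubsection*{Step 6: \it $L^\infty$-bound on Velocity}
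By \eqref{energy} we also have $[p]_r\le c/r$. Let $\gamma=\alpha/8$. Interpolation with \eqref{pgain} gives
\[
[p]_r\le c\big(Ar^{4\gamma}\big)^{1-\gamma}r^{-\gamma}\le cA^{1-\gamma}r^\gamma .
\]
Let $O(t)$ be the rotation of $\R^2$ through the angle $ft$. Passing from $v$ to $O(t)v$ removes the Coriolis term. Each component of $O(t)v$ solves \eqref{scalar} with $|H|=|P|\le\Pi:=|p|+q^*$. Lemma \ref{L_scalar} $i)$ applies with $K_0=c$ and $K=cA^{1-\gamma}$, and yields
\begin{equation}\label{closing}
A\le c+cA^{1-\gamma}+cA^{1-\gamma/2}.
\end{equation}
Since $A$ is finite, it follows that $A\le c$.

\subsubsection*{Step 7: \it H\"older Continuity}
Now $A$ and $K$ are bounded by the data. We apply Lemma \ref{L_scalar} $ii)$ to the components of $O(t)v$. We also apply it to $\theta$ and $S$, with $H=0$ and with the diffusivities in place of $a$ and $b$. This proves Theorem \ref{THM_Holder}.\hfill$\square$

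\subsection{Proof of Theorem \ref{THM_GWP}}\label{S_proof2}
We work with the reflected unknowns on $\T^2\times(\R/2\mathbb Z)$. Even reflection preserves $H^1$. Under the Neumann condition it also preserves $H^2$ and $H^3$.

\subsubsection*{Step 1: \it A H\"older Bound Controls the $H^2$-norm}
Let $\mathcal M=1-\Delta-\partial_z^2$, and take $\|\mathcal MU\|_{L^2}$ as the norm of $H^2$. Pair \eqref{PE1} and \eqref{PE4} with $\mathcal M^2U$ in the duality between $H^1$ and $H^{-1}$. The surface pressure and the Coriolis term drop out. For each of the diagonal diffusion matrices $\mathbb A(\theta,S)$,
\[
\big|\mathcal M(\mathbb A\nabla_3U)-\mathbb A\nabla_3\mathcal MU\big|\le c\big(|\nabla_3U||\nabla_3^2U|+|\nabla_3U|^3\big).
\]
Since $\|w\|_{L^6}\le c\|v\|_{W^{1,6}}$ and $\|\nabla_3w\|_{L^3}\le c\|v\|_{W^{2,3}}$, we have
\[
\|u\cdot\nabla_3U\|_{H^1}\le c\|U\|_{W^{1,6}}\|U\|_{W^{2,3}}.
\]
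The $H^1$-norm of $\nabla\int_z^1\rho\,dz'$ is at most $c(\|U\|_{H^2}+\|U\|_{W^{1,4}}^2)$. Young's inequality gives
\begin{equation}\label{H2a}
\frac d{dt}\|U\|_{H^2}^2+c^{-1}\|U\|_{H^3}^2\le c\big(1+\|U\|_{W^{1,6}}^6+\|U\|_{W^{2,3}}^3\big).
\end{equation}
By the Gagliardo--Nirenberg inequalities,
\[
\|V\|_{W^{1,6}}^6+\|V\|_{W^{2,3}}^3\le c\big(\|V\|_{L^\infty}^4+\|V\|_{L^\infty}\big)\|V\|_{H^3}^2 .
\]
Apply this to $V=U-U^\ell$, where $U^\ell$ is the spatial mollification of $U$ at scale $\ell\le1$. We have
\[
\|V\|_{L^\infty}\le c\ell^\mu\|U\|_{C^\mu},\qquad\|V\|_{H^3}\le2\|U\|_{H^3},\qquad\|U^\ell\|_{W^{2,\infty}}\le c\ell^{-2}\|U\|_{L^\infty}.
\]
If $\ell$ is small in terms of $\|U\|_{C^\mu}$, the contribution of $V$ is absorbed in \eqref{H2a}. Thus for each $\mu\in(0,1/2]$ there is a continuous increasing function $\Theta_\mu$ such that
\begin{equation}\label{H2b}
\frac d{dt}\|U\|_{H^2}^2+c^{-1}\|U\|_{H^3}^2\le\Theta_\mu\big(\|U\|_{C^\mu}\big).
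\end{equation}

\subsubsection*{Step 2: \it Local Existence}
We use the Galerkin scheme of trigonometric polynomials that are even in $z$ and satisfy $\nabla\cdot\ol v=0$. The Galerkin projections commute with $\mathcal M$, so \eqref{H2b} holds for the approximations. Take $\mu=1/2$ and use $H^2\subset C^{1/2}$. The approximations are then bounded in $L^\infty_tH^2\cap L^2_tH^3$ on an interval $[0,t_*]$, where $t_*>0$ depends only on the coefficients and on a bound for $\|U_0\|_{H^2}$. The estimates of Step 1 also bound their time derivatives in $L^2_tH^1$.

By the Aubin--Lions lemma a subsequence converges in $L^2_tH^2\cap C_tH^{7/4}$, and in particular uniformly. This allows passage to the limit in every term. The limit belongs to $L^2_tH^3\cap H^1_tH^1\subset C_tH^2$. The surface pressure is recovered from the vertical mean of \eqref{PE1}. We obtain a strong solution on $[0,t_*]$.

\subsubsection*{Step 3: \it Uniqueness and Stability}
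Let $\hat U=U_1-U_2$ be the difference of two strong solutions. Test its equation with $\hat U$. The coefficients and $\rho$ are Lipschitz, and $\|\hat w\|_{L^2}\le c\|\nabla\hat v\|_{L^2}$. Therefore
\[
\frac12\frac d{dt}\|\hat U\|_{L^2}^2+\nu_*\|\nabla_3\hat U\|_{L^2}^2\le c\big(1+\|\nabla_3U_2\|_{L^\infty}\big)\|\hat U\|_{L^2}\|\hat U\|_{H^1}.
\]
Since $H^3\subset W^{1,\infty}$, Gronwall's inequality gives
\begin{equation}\label{stab}
\|\hat U(t)\|_{L^2}^2\le\|\hat U(0)\|_{L^2}^2\exp\Big(c\int_0^t\big(1+\|U_2\|_{H^3}^2\big)\,ds\Big).
\end{equation}
In particular, strong solutions are unique.

\subsubsection*{Step 4: \it Global Existence and Continuous Dependence}
Let $T^*$ be the maximal existence time, and suppose that $T^*<\infty$. Theorem \ref{THM_Holder} with $T_0=T^*$ bounds $\|U(t)\|_{C^\mu}$ on $[t_*,T]$, uniformly in $T<T^*$. By \eqref{H2b}, $\|U(t)\|_{H^2}$ stays bounded as $t\uparrow T^*$. Step 2 then extends the solution beyond $T^*$, a contradiction.

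The same estimates bound $U$ in $L^\infty(0,T;H^2)\cap L^2(0,T;H^3)$, uniformly over $H^2$-bounded sets of admissible data. The Lipschitz dependence in $L^2$ now follows from \eqref{stab}, and the H\"older dependence in $H^s$ follows by interpolation.\hfill$\square$

\begin{remark}[Scope of the Hypotheses]
Hypothesis (H2) is used only in Steps 3 and 4 of Section \ref{S_proof1}, to derive \eqref{freeze}. We do not know whether it can be dropped. In particular, the case in which $\nu_h$ and $\kappa_h^\theta$ both vary with $\theta$ is not covered. Theorem \ref{THM_Holder} uses nothing about $\nu_v$ except its upper and lower bounds. Steps 6 and 7 use that the friction in \eqref{PE1} acts on each component of $v$ separately, so the proof does not apply as it stands to a stress built from the symmetric gradient.
\end{remark}

\end{document}
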